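\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{One-sided generators for non-invertible transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest size of a one-sided generator of an ergodic transformation. If a finite one-sided generator exists and points have at most $k$ preimages, then $k$ sets suffice, unless the entropy is $\log k$ and the map is not a one-sided Bernoulli shift. This follows from a one-sided Krieger theorem with prescribed distribution, in which majorisation takes the place of entropy. We also find the least entropy of a one-sided generator, and we characterise the Borel maps that embed in the one-sided full shift for all non-atomic invariant measures at once.
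\end{abstract}

\maketitle

\section{Introduction}

One of the basic questions of ergodic theory is which transformations can be written as a stationary process on a given alphabet. For invertible maps the answer depends on entropy. By Krieger's theorem (\cite{Kri70}, \cite{Kri72}) an ergodic automorphism with entropy less than $\log N$ has a generator with $N$ elements. Work of Denker (\cite{Den74}) and of Grillenberger and Krengel (\cite{GK76}) shows that the distribution of the generator can be any finite probability vector whose entropy exceeds that of the map. These results have been carried over to Borel systems (\cite{Hoc13}) and to actions of arbitrary countable groups (\cite{Sew19}). Here we ask the same question for non-invertible maps. A generator must then determine a point from its forward itinerary alone. This gives a new obstruction, since two points with the same image need different symbols.

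The study of one-sided generators goes back to Rokhlin and Parry (see \cite{Rok67} and \cite{Par69}). Finite ones were investigated by Kowalski. Let $T$ preserve a probability measure $\mu$ on a $\sigma$-algebra $\B$, and let $k$ be the essential supremum of the number of preimages of a point. Write $h(T)$ for the entropy and $F(T)=H(\B \,|\, T^{-1}\B)$ for what Ruelle (\cite{Rue96}) calls the folding entropy. In \cite{Kow88} and \cite{Kow95} Kowalski proved that an aperiodic map has a finite one-sided generator if and only if $h(T)=F(T)<\infty$ and $k<\infty$, and that the smallest number of elements is then $k$ or $k+1$. Both values occur. If $h(T)=\log k$, then a generator with $k$ elements exists precisely when $T$ is the uniform one-sided Bernoulli shift, a property characterised by Hoffman and Rudolph (\cite{HR02}). For $h(T)<\log k$ the choice between $k$ and $k+1$ has, to our knowledge, remained open. The difficulty is that all $k$ symbols may be needed just to tell preimages apart, so that none is left for coding. Partitions that tell preimages apart always exist, but they need not generate (see \cite{BH09}, and \cite{Mih12} and \cite{Leu26} for toral endomorphisms).

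We show that the extra symbol is never needed when $h(T)<\log k$. For this we use a finer invariant than the number of preimages. List the conditional probabilities of the preimages of $x$ in decreasing order as $q_1(x)\ge q_2(x)\ge\cdots$, and put
\begin{equation}\label{q:qbar}
\bar q=(\bar q_1,\bar q_2,\ldots),\qquad \bar q_i=\int q_i\,d\mu .
\end{equation}
It turns out that this vector plays the part that entropy plays for invertible maps.

Section~\ref{s:pre} contains the definitions and the necessary conditions. In Section~\ref{s:labels} we study the ways in which symbols can be assigned to preimages, and in Section~\ref{s:gen} we construct generators. The first main result, Theorem~\ref{t:main}, concerns ergodic maps with $h(T)=F(T)<\infty$. It states that a decreasing probability vector $p\neq\bar q$ is the distribution of a one-sided generator if and only if it is majorised by $\bar q$. Theorem~\ref{t:size} deduces the smallest size of a generator, and Corollary~\ref{c:entropy} shows that the infimum of the entropies of the generators is $H(\bar q)$. The second main result, Theorem~\ref{t:borel}, gives one partition that works for all invariant measures of a Borel map simultaneously. Everything rests on Lemma~\ref{l:key}. It shows that the way in which we distribute the symbols over the preimages of $x$ can be detected from the itinerary of $x$ itself. This lets us store information without spending a symbol.

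\section{The preimages of $T$}\label{s:pre}

Until Section~\ref{s:borel}, $\mu$ is a non-atomic probability measure on the Borel $\sigma$-algebra $\B$ of $X=[0,1]$, and $T:X\to X$ is measure preserving and ergodic. Every non-atomic standard probability space has this form. Null sets are ignored. We use the basic properties of entropy as in \cite{Rok67}.

A {\em partition} is a measurable map $P:X\to\{1,2,\ldots\}$. Its {\em distribution} is the vector $p$ with $p_a=\mu(P=a)$. We always number the symbols of a prescribed distribution so that $p_1\ge p_2\ge\cdots$, and we pad finite vectors with zeros. We call a sub-$\sigma$-algebra $\A$ {\em invariant} if $T^{-1}\A\subseteq\A$, and we write $\A(f_1,\ldots,f_r)$ for the smallest invariant $\sigma$-algebra that makes $f_1,\ldots,f_r$ measurable. The partition $P$ is a {\em (one-sided) generator} if $\A(P)=\B$. Equivalently, the {\em itinerary map} $x\mapsto (P(T^nx))_{n\ge0}$ is injective on a set of full measure.

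Disintegrating $\mu$ over $T$ gives probability measures $\mu_x$, carried by $T^{-1}\{x\}$, such that
\[ \mathbb E(f \,|\, T^{-1}\B)(y)=\int f\,d\mu_{Ty}. \]
By the {\em preimages} of $x$ we mean the atoms of $\mu_x$. Their masses are the numbers $q_i(x)$ from (\ref{q:qbar}); they are the reciprocals of the values of the Jacobian, an isomorphism invariant studied in \cite{Par69} and \cite{Wal73}. If almost all $\mu_x$ are purely atomic, then
\[ F(T)=-\int\sum_i q_i\log q_i\,d\mu \quad\text{and we put}\quad k(T)=\#\{i \,:\, \bar q_i>0\}. \]
Otherwise $F(T)=k(T)=\infty$. We say that $p$ is {\em majorised} by $\bar q$, and write $p\prec\bar q$, if
\[ p_1+\cdots+p_m\le\bar q_1+\cdots+\bar q_m\quad\text{for all } m\ge1. \]

A partition $P$ is a {\em labelling} if, for almost every $x$, the measure $\mu_x$ is purely atomic and $P$ takes different values at different preimages of $x$. The {\em weights} of $P$ are the functions
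\[ g_a(x)=\mu_x(P=a),\qquad a\ge1. \]
The non-zero weights at $x$ are the non-zero $q_i(x)$ in some order. Hence, for every labelling,
\begin{equation}\label{q:label}
\mu(P=a)=\int g_a\,d\mu\quad\text{and}\quad H(P \,|\, T^{-1}\B)=F(T).
\end{equation}

\begin{prop}\label{p:nec}
Let $P$ be a generator with distribution $p$. Then $P$ is a labelling and $p\prec\bar q$. If $H(p)<\infty$, then $h(T)=F(T)<\infty$.
\end{prop}

\begin{proof}
Two points with the same image and the same symbol have the same itinerary, so $P$ is a labelling. Integrating $g_1+\cdots+g_m\le q_1+\cdots+q_m$ gives $p\prec\bar q$. If $H(p)<\infty$, then the Kolmogorov--Sinai theorem gives $h(T)=H(P \,|\, T^{-1}\B)$, which is $F(T)$ by (\ref{q:label}).
\end{proof}

In view of this we assume in Sections~\ref{s:labels} and~\ref{s:gen}, unless we say otherwise, that
\begin{equation}\label{q:hF}
h(T)=F(T)<\infty .
\end{equation}
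Then labellings exist. For example, we can number the preimages of each point by decreasing mass, using the order of $[0,1]$ to break ties. This {\em sorted labelling} has weights $q_a$ and distribution $\bar q$.

\section{Relabelling the preimages}\label{s:labels}

Let $P$ be a labelling, and fix two symbols and a set $S\in\B$. If we interchange the two symbols on $T^{-1}S$, then we get a new labelling. The two corresponding weights are interchanged on $S$ and nothing else changes. We will see that the new labelling remembers $S$, as far as these two weights differ. We start with a simple case.

\subsection{A Bernoulli shift}
Let $T$ be the one-sided Bernoulli shift on $\{0,1\}^{\mathbb N}$ in which $0$ has probability $u$. Start from the labelling $y\mapsto y_0$ and interchange the two symbols on $T^{-1}S$, where $S=\{x \,:\, x_0=1\}$. The new labelling is $y\mapsto y_0+y_1 \pmod 2$. Its itinerary determines $y$ up to replacing every digit by the other one. If $u=\frac12$, we can say no more. If $u\neq\frac12$, then the frequency of $0$ shows which of the two candidates is correct, and so $S$ is recovered. The next lemma implies that for $u\neq\frac12$ this happens for every measurable set $S$, however complicated.

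\subsection{What the labels reveal}
The proof of the following lemma is the usual entropy argument for conditional independence. Property (iii) is closely related to the one-sided couplings of \cite{HR02}.

\begin{lemma}\label{l:key}
Let $P$ be a labelling and let $\A\supseteq\A(P)$ be an invariant $\sigma$-algebra. Then
\begin{itemize}
\item[(i)] $\A=\sigma(P)\vee T^{-1}\A$,
\item[(ii)] all weights of $P$ are $\A$-measurable,
\item[(iii)] $\mathbb E(f\circ T^n \,|\, \A)=\mathbb E(f \,|\, \A)\circ T^n$ for all bounded measurable $f$ and all $n\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For every finite $\A$-measurable partition $R$ we have
\[ H(R \,|\, T^{-1}\A)\le H(R \,|\, T^{-1}\A(R))\le h(T)=F(T). \]
Let $Q$ be a finite $\A$-measurable partition. Apply this to $R=\min\{P,m\}\vee Q$ and let $m\to\infty$. Then
\[ H(P \,|\, T^{-1}\A)+H(Q \,|\, \sigma(P)\vee T^{-1}\A)\le F(T). \]
On the other hand, $H(P \,|\, T^{-1}\A)\ge H(P \,|\, T^{-1}\B)=F(T)$ by (\ref{q:label}). Since $F(T)$ is finite, the second term on the left is zero, which gives (i), and
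\[ H(P \,|\, T^{-1}\A)=H(P \,|\, T^{-1}\B)<\infty. \]
By strict concavity of $-t\log t$, this equality forces $\mu(P=a \,|\, T^{-1}\B)=g_a\circ T$ to be $T^{-1}\A$-measurable for every $a$. This is (ii). It also says that $P$ and $T^{-1}\B$ are conditionally independent given $T^{-1}\A$. Together with (i) we get
\[ \mathbb E(f\circ T \,|\, \A)=\mathbb E(f\circ T \,|\, \sigma(P)\vee T^{-1}\A)=\mathbb E(f\circ T \,|\, T^{-1}\A)=\mathbb E(f \,|\, \A)\circ T, \]
and (iii) follows by induction.
\end{proof}

\subsection{Labellings with a given distribution}
We now adapt the method of transfers between two coordinates from the theory of majorisation (\cite{HLP52}).

\begin{lemma}\label{l:exist}
If $p\prec\bar q$, then there is a labelling with distribution $p$.
\end{lemma}

\begin{proof}
We construct labellings $P_0,P_1,\ldots$, starting from the sorted one, with the following properties. For $i\le j$ the set $\{P_j=i\}$ equals $\{P_i=i\}$ and has measure $p_i$. Moreover, the numbers $u_i=\mu(P_j=j+i)$, $i\ge1$, are non-increasing and satisfy
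\begin{equation}\label{q:rest}
u_1+\cdots+u_m\ge p_{j+1}+\cdots+p_{j+m}\quad\text{for all } m\ge1.
\end{equation}

Suppose that $P_j$ is given. If $p_{j+1}=0$, then $P_j$ has distribution $p$ and we are done. Otherwise choose $r$ with $u_r\ge p_{j+1}>u_{r+1}$, and interchange the symbols $j+r$ and $j+r+1$ on $T^{-1}[0,t]$. As $t$ runs from $0$ to $1$, the measure of the symbol $j+r$ moves continuously from $u_r$ to $u_{r+1}$. Choose $t$ for which it equals $p_{j+1}$. Rename this symbol $j+1$ and increase each of the symbols $j+1,\ldots,j+r-1$ by one. This defines $P_{j+1}$. The symbols larger than $j+1$ now have measures
\[ u_1,\ \ldots,\ u_{r-1},\ u_r+u_{r+1}-p_{j+1},\ u_{r+2},\ \ldots, \]
and this sequence is non-increasing. Its first $r-1$ terms are at least $p_{j+1}$, and for $m\ge r$ its first $m$ terms add up to $u_1+\cdots+u_{m+1}-p_{j+1}$. So (\ref{q:rest}) holds with $j+1$ in place of $j$.

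The sets $\{P_i=i\}$ are disjoint, their measures $p_i$ add up to $1$, and each of them contains at most one preimage of almost every point. Hence they form a labelling with distribution $p$.
\end{proof}

\begin{lemma}\label{l:signs}
If a labelling has distribution $p\neq\bar q$, then there is a symbol $a$ such that both $\{g_a<g_{a+1}\}$ and $\{g_a>g_{a+1}\}$ have positive measure.
\end{lemma}

\begin{proof}
If $g_a\ge g_{a+1}$ almost everywhere for all $a$, then $g_a=q_a$ for all $a$ and $p=\bar q$. So the first set has positive measure for some $a$. Since $\int g_a\,d\mu=p_a\ge p_{a+1}=\int g_{a+1}\,d\mu$, so has the second.
\end{proof}

\section{Generators with a given distribution}\label{s:gen}

By the previous section we can store one bit at each point where two fixed weights differ. In this section we use these bits to describe the point $x$. As in the proofs of Krieger's theorem, we cut orbits into pieces with markers and give code words to typical blocks. There is one additional constraint. The bit stored at $x$ has to be a function of $x$, so it can only describe later points of the orbit. Lemma~\ref{l:key}(iii) will show that this does no harm.

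\subsection{Frames}
For a set $C$ of positive measure, let $T_C:C\to C$ be the first return map. It is ergodic and preserves the restriction of $\mu$ to $C$. Functions on $C$ are extended to $X$ by zero. Note that if $\A$ is invariant and $C\in\A$, then $f\circ T_C$ is $\A$-measurable whenever $f$ is. We need the following form of Rokhlin's lemma.

\begin{lemma}\label{l:markers}
For each $m\ge1$ there is a set $M\subseteq C$ such that the sets $T_C^{-i}M$, $0\le i<m$, are disjoint and
\[ \tau(x)=\min\{i\ge0 \,:\, T_C^ix\in M\}<2m\quad\text{for almost every } x\in C. \]
\end{lemma}

\begin{proof}
Choose $E_0\subseteq C$ with $\mu(E_0)=\mu(C)/(2m)$. By Kac's formula the set $E$ of points in $E_0$ that need at least $m$ steps of $T_C$ to return to $E_0$ has positive measure. Let $\rho(x)=\min\{i\ge1 \,:\, T_C^ix\in E\}$. Then $\rho\ge m$ on $E$, and $\rho(T_C^ix)=\rho(x)-i$ for $i<\rho(x)$. Let $M$ be the set where $\rho$ is a multiple of $m$. If $x\in M$, then $T_C^ix\notin M$ for $0<i<m$, which gives the disjointness. If $\rho(x)\ge m$, then $\tau(x)<m$. If $\rho(x)<m$, then $x$ reaches $E$ in fewer than $m$ steps, so $\tau(x)<2m$.
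\end{proof}

Let $\ell\ge2$ and $m\ge2\ell+5$. We call a set $M$ as in Lemma~\ref{l:markers} a {\em frame of type $(\ell,m)$} on $C$. Given a frame, put
\[ C'=T_C^{-5}M=\{x\in C \,:\, \tau(x)=5\}, \]
and for $\tau(x)\ge5$ let $\pi(x)=T_C^{\tau(x)-5}x\in C'$. A {\em message} is a measurable map $b=(b_0,\ldots,b_{\ell-1}):C'\to\{0,1\}^\ell$. Its {\em signal} is the function $s:C\to\{0,1\}$ given by
\begin{equation}\label{q:signal}
s(x)=\left\{
\begin{array}{ll}
0, & \text{if } \tau(x)\in\{0,1,3,4\},\\
1, & \text{if } \tau(x)=2,\\
b_i(\pi x), & \text{if } \tau(x)\ge5, \text{ where } i=\min\big\{\big\lfloor\frac{\tau(x)-5}{2}\big\rfloor,\ell-1\big\}.
\end{array}\right.
\end{equation}
So, from one visit to $M$ to the next, the signal reads
\[ b_{\ell-1}\cdots b_{\ell-1}\ b_{\ell-2}b_{\ell-2}\ \cdots\ b_1b_1\ b_0b_0\ 00100. \]

\begin{lemma}\label{l:frame}
For every frame and every message the following hold.
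\begin{itemize}
\item[(i)] $\mu(C')\le\mu(C)/m$, and any $2m$ consecutive visits to $C$ include a visit to $C'$.
\item[(ii)] If $0\le i<\ell$ and $T_C^{2i}x\in C'$, then $s(x)=b_i(T_C^{2i}x)$. In particular, $s=b_0$ on $C'$.
\item[(iii)] $C'\in\A(\ind_C,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{l:markers}. In (ii) we have $T_C^{2i+5}x\in M$ and $2i+5<m$, so $\tau(x)=2i+5$ and (\ref{q:signal}) applies.

For (iii), let $z=T_Cy$ with $\tau(z)\ge5$. If $\tau(z)$ is even or at least $2\ell+4$, then $s(T_Cz)=s(z)$. Otherwise $\tau(z)$ is odd and at most $m-2$. Then $y\notin M$, so $\tau(y)=\tau(z)+1$ and $s(y)=s(z)$. It follows that $s$ takes the values $0,1,0$ at $y,z,T_Cz$ if and only if $\tau(z)=2$. Hence $C'$ is the set of $x\in C$ for which $s$ takes the values $0,1,0$ at $T_C^2x,T_C^3x,T_C^4x$.
\end{proof}

\subsection{Transmitting one partition}
The bit $b_0$ is kept free for later use. The other bits are enough to describe any finite partition with a small error.

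\begin{lemma}\label{l:one}
Let $P$ be a labelling, $C$ a set of positive measure, $Q$ a finite partition and $\varepsilon>0$. There are a frame on $C$, of some type $(\ell,m)$, and functions $b_1,\ldots,b_{\ell-1}:C'\to\{0,1\}$ with the following property. Let $b_0$ be arbitrary, let $s$ be the signal of $(b_0,\ldots,b_{\ell-1})$ and let $\A\supseteq\A(P,\ind_C,s)$ be invariant. Then $Q$ agrees with an $\A$-measurable partition outside a set of measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
Let $c=\mu(C)$ and suppose that $Q$ takes $r$ values. Choose $0<\theta<\frac12$ so small that
\begin{equation}\label{q:theta}
-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)+\theta\log_2r\le\frac{c}{20}.
\end{equation}
By Lemma~\ref{l:key}(i), applied to $\A(P,Q)$, the partition $Q$ is a function of $P\circ T^i$, $i\ge0$, and $Q\circ T^i$, $i\ge1$. So there are an integer $L$ and a function $f$ such that the set
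\[ D=\big\{Q\neq f(P,P\circ T,\ldots,P\circ T^L,Q\circ T,\ldots,Q\circ T^L)\big\} \]
has measure less than $\theta\varepsilon/4$. Let $\ell$ be large, put $m=2\ell+5$ and $n=\lceil4m/c\rceil$, and take a frame of type $(\ell,m)$ on $C$.

The {\em record} of a point $y$ consists of the pairs $(i,Q(T^iy))$ with $0\le i\le n$ and $T^iy\in D$, together with the values $Q(T^{n+1}y),\ldots,Q(T^{n+L}y)$. From the record and the $P$-itinerary of $y$ we can compute $Q(T^ny),Q(T^{n-1}y),\ldots,Q(y)$ in turn: we use the listed value if there is one, and $f$ if there is none. Call $y$ {\em good} if its record has at most $\theta n$ pairs. By (\ref{q:theta}) the number of records of good points is at most
\[ r^L\,2^{(n+1)c/20}\le r^L\,2^{(8\ell+22)/20}\le2^{\ell-1}, \]
provided that $\ell$ is large enough. Give these records different code words in $\{0,1\}^{\ell-1}$. For good $y\in C'$ let $(b_1(y),\ldots,b_{\ell-1}(y))$ be the code word of its record, and for other $y\in C'$ let it be zero.

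Let $G$ be the set of $x$ whose orbit visits $C$ at least $2m$ times in each of the time intervals $[0,n)$ and $[n,2n)$, and visits $D$ at most $\theta n$ times in $[n,3n)$. Since $2m\le nc/2$, the ergodic theorem shows that for large $\ell$ each of the first two conditions fails with probability less than $\varepsilon/4$. By Markov's inequality the third fails with probability at most $2\mu(D)/\theta<\varepsilon/2$. So $\mu(G)>1-\varepsilon$.

Let $x\in G$. By Lemma~\ref{l:frame}(i) there is a first time $i\in[n,2n)$ with $y=T^ix\in C'$, and $y$ is good. Before time $i$ the orbit has made at least $2m>2\ell$ visits to $C$. By Lemma~\ref{l:frame}(ii) the values of $s$ at these visits give the code word of $y$. From this we get the record of $y$ and then $Q(T^{2n}x)$, since $0\le2n-i\le n$. This procedure only uses the values of $P$, $\ind_C$, $\ind_{C'}$ and $s$ along the orbit of $x$, and $C'\in\A$ by Lemma~\ref{l:frame}(iii). Hence $Q\circ T^{2n}$ agrees on $G$ with an $\A$-measurable partition. Using Lemma~\ref{l:key}(iii) we obtain
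\[ \int\max_a\mu(Q=a \,|\, \A)\,d\mu=\int\max_a\mu(Q\circ T^{2n}=a \,|\, \A)\,d\mu>1-\varepsilon. \]
The partition that selects the first maximising $a$ on the left has the required property.
\end{proof}

\subsection{Transmitting all partitions}
We now nest infinitely many frames, each in the free bit of the previous one. The outermost frame controls the distribution.

\begin{prop}\label{p:all}
Let $P$ be a labelling, $\varphi\ge0$ an integrable function, $A=\{\varphi>0\}$ and $0<\gamma<\int\varphi\,d\mu$. Then there is a set $S\subseteq A$ with
\[ \int_S\varphi\,d\mu=\gamma\quad\text{and}\quad\A(P,\ind_A,\ind_S)=\B. \]
\end{prop}

\begin{proof}
Choose $m_0\ge9$ so large that the integral of $\varphi$ over any set of measure at most $7/m_0$ is less than both $\gamma$ and $\int\varphi\,d\mu-\gamma$. Take a frame of type $(2,m_0)$ on $C_0=A$ and put $C_1=C_0'$. For $j\ge1$ let $Q_j$ be the partition of $X$ into dyadic intervals of length $2^{-j}$. Given $C_j$, apply Lemma~\ref{l:one} to $P$, $C_j$, $Q_j$ and $\varepsilon=2^{-j}$. This gives a frame of type $(\ell_j,m_j)$ on $C_j$ and functions $b^j_1,\ldots,b^j_{\ell_j-1}$ on $C_{j+1}=C_j'$.

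There are functions $s_j:C_j\to\{0,1\}$, $j\ge1$, such that $s_j$ is the signal of the message $(s_{j+1},b^j_1,\ldots,b^j_{\ell_j-1})$. Indeed, (\ref{q:signal}) gives $s_j(x)$ directly, unless $x$ or $T_{C_j}x$ lies in $C_{j+1}$. In that case it refers us to the value of $s_{j+1}$ at that point. The set of $x\in C_j$ that are referred on $i$ times in a row has measure at most $2^i\mu(C_{j+i})$. This is at most $(2/9)^i$ by Lemma~\ref{l:frame}(i), so the recursion stops almost everywhere.

For $t\in[0,1]$ let $s_0$ be the signal on $C_0$ of the message $(s_1,\ind_{[0,t]})$, and put $S=\{s_0=1\}$. In the frame on $C_0$ the set $\{\tau\le6\}$ has measure at most $7/m_0$, and $s_0$ does not depend on $t$ there. On the rest of $A$ we have $s_0=\ind_{[0,t]}\circ\pi$. As $\mu$ is non-atomic, $\int_S\varphi\,d\mu$ is a continuous function of $t$. It is less than $\gamma$ for $t=0$ and greater than $\gamma$ for $t=1$. Fix $t$ for which it equals $\gamma$.

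Let $\A=\A(P,\ind_A,\ind_S)$. If $C_j$ and $s_j$ are $\A$-measurable, then so are $C_{j+1}$ and $s_{j+1}=s_j\ind_{C_{j+1}}$, by Lemma~\ref{l:frame}. Hence they are $\A$-measurable for all $j$. By Lemma~\ref{l:one}, $Q_j$ agrees with an $\A$-measurable partition outside a set of measure $2^{-j}$. The partitions $Q_j$ increase to $\B$, so $\A=\B$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:main}
Let $T$ be an ergodic transformation of a non-atomic standard probability space with $h(T)=F(T)<\infty$. Let $p\neq\bar q$ be a finite or infinite probability vector with $p_1\ge p_2\ge\cdots$. Then $T$ has a one-sided generator with distribution $p$ if and only if $p\prec\bar q$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{p:nec}. Suppose that $p\prec\bar q$. Take a labelling with distribution $p$ from Lemma~\ref{l:exist}, with weights $g_i$, and a symbol $a$ from Lemma~\ref{l:signs}. Put
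\[ \varphi=|g_a-g_{a+1}|,\quad A=\{\varphi>0\},\quad S_0=\{g_a<g_{a+1}\},\quad\gamma=\int_{S_0}\varphi\,d\mu. \]
Then $0<\gamma<\int\varphi\,d\mu$. Let $P$ be the labelling obtained by interchanging $a$ and $a+1$ on $T^{-1}S_0$. For $P$ the weight of $a$ exceeds that of $a+1$ by $\varphi$ at every point. For $S\subseteq A$, let $P^S$ be obtained from $P$ by interchanging $a$ and $a+1$ on $T^{-1}S$. Then
\[ \mu(P^S=a)=\mu(P=a)-\int_S\varphi\,d\mu. \]
Since $P^{S_0}$ has distribution $p$, so has $P^S$ whenever $\int_S\varphi\,d\mu=\gamma$.

Take $S$ from Proposition~\ref{p:all}. For the labelling $P^S$, the set $A$ is the set where the weights of $a$ and $a+1$ differ, and $S$ is the set where the weight of $a$ is the smaller one. By Lemma~\ref{l:key}(ii) both sets belong to $\A(P^S)$. Moreover, $P$ is a function of $P^S$ and $\ind_S\circ T$. Therefore $\A(P^S)\supseteq\A(P,\ind_A,\ind_S)=\B$, and $P^S$ is a generator.
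\end{proof}

In the next theorem we do not assume (\ref{q:hF}).

\begin{theorem}\label{t:size}
Let $T$ be an ergodic transformation of a non-atomic standard probability space and let $N\ge1$. Then $T$ has a one-sided generator with at most $N$ elements if and only if $k(T)\le N$, $h(T)=F(T)$ and either $h(T)<\log N$ or $T$ is isomorphic to the uniform one-sided Bernoulli shift on $N$ symbols.

In particular, suppose that $T$ has a finite one-sided generator and let $k=k(T)$. The smallest number of elements of such a generator is $k+1$ if $h(T)=\log k$ and $T$ is not isomorphic to the uniform one-sided Bernoulli shift on $k$ symbols. In all other cases it is $k$.
\end{theorem}

\begin{proof}
A generator with at most $N$ elements gives $k(T)\le N$ and $h(T)=F(T)\le\log N$ by Proposition~\ref{p:nec}. If $h(T)=\log N$, then the generator is uniformly distributed and independent of its future, so $T$ is the Bernoulli shift.

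Conversely, the Bernoulli shift clearly has such a generator. So suppose that $k(T)\le N$ and $h(T)=F(T)<\log N$. Then $q_1\ge1/N$ everywhere, and equality almost everywhere would give $F(T)=\log N$. Hence $\bar q_1>1/N$. The uniform vector on $N$ symbols is therefore different from $\bar q$. It is majorised by $\bar q$, because $\bar q$ has at most $N$ non-zero entries, so Theorem~\ref{t:main} applies. The second part follows by taking $N=k$ and $N=k+1$, since $F(T)\le\log k$.
\end{proof}

For an ergodic automorphism, Rokhlin showed that the infimum of the entropies of the two-sided generators is $h(T)$ (see \cite{Rok67}). The one-sided formula is different.

\begin{cor}\label{c:entropy}
Under the assumptions of Theorem~\ref{t:main},
\[ \inf\{H(P) \,:\, P \text{ is a one-sided generator}\}=H(\bar q)<\infty. \]
This number equals $h(T)$ if and only if all functions $q_i$ are constant almost everywhere.
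\end{cor}

\begin{proof}
Since $q_i\le1/i$, we have $\sum_i\bar q_i\log i\le F(T)$, and hence $H(\bar q)<\infty$. If $p\prec\bar q$, then Gibbs' inequality and summation by parts give
\[ H(\bar q)\le\sum_i\bar q_i\log\frac1{p_i}\le\sum_ip_i\log\frac1{p_i}=H(p). \]
For the other inequality choose $a$ with $\bar q_a>\bar q_{a+1}$ and move a small mass $\delta>0$ from $\bar q_a$ to $\bar q_{a+1}$. By Theorem~\ref{t:main} the resulting vector is the distribution of a generator, and its entropy tends to $H(\bar q)$ as $\delta\to0$. The last statement is the case of equality in Jensen's inequality $F(T)\le H(\bar q)$.
\end{proof}

\begin{ex}
Let $Tx=\beta x\pmod1$ with $\beta=\frac{1+\sqrt5}2$, and let $\mu$ be the Parry measure (\cite{Par60}). Points in $[0,1/\beta)$ have two preimages, with masses $1/\beta$ and $1/\beta^2$, and the other points have one. Hence $\bar q=\big(\frac{5+\sqrt5}{10},\frac{5-\sqrt5}{10}\big)$. This is the distribution of the usual partition by the first digit, which is a generator. So $T$ has a two-set generator with measures $t$ and $1-t$ if and only if $|t-\frac12|\le\frac{\sqrt5}{10}$. The least entropy of a generator is $H(\bar q)\approx0.590$, whereas $h(T)=\log\beta\approx0.481$.
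\end{ex}

\section{All invariant measures at once}\label{s:borel}

Now let $T$ be a Borel map of a standard Borel space $X$ such that each point has at most $N$ preimages, $N\ge2$. Let $\E$ be a Borel set of non-atomic ergodic invariant probability measures, for example the set of all of them. We call a Borel set {\em full} if it has measure one for each $\mu\in\E$. We write $h_\mu(T)$, $F_\mu(T)$ and $\bar q(\mu)$ to show the dependence on $\mu$. Following the idea of \cite{Hoc13} for invertible maps, we choose a generator for each measure and use its distribution to record which measure it belongs to.

\begin{theorem}\label{t:borel}
The following are equivalent.
\begin{itemize}
\item[(i)] There is a Borel map $P:X\to\{1,\ldots,N\}$ whose itinerary map is injective on a full set.
\item[(ii)] $h_\mu(T)=F_\mu(T)$ for all $\mu\in\E$. Moreover, at most one $\mu\in\E$ has entropy $\log N$, and if there is one, then $(X,\mu,T)$ is isomorphic to the uniform one-sided Bernoulli shift on $N$ symbols.
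\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Then $P$ is a generator for each $\mu\in\E$, and different measures have different images under the itinerary map. A measure of entropy $\log N$ is sent to the uniform Bernoulli measure. Together with Proposition~\ref{p:nec} this gives (ii).

Assume (ii). We may suppose that $\E\neq\emptyset$ and $X=[0,1]$. We call a function of $(\mu,x)$ {\em jointly Borel} if it is Borel on $\E\times X$. For such a function $f\ge0$ the map $\mu\mapsto\int f(\mu,x)\,d\mu(x)$ is Borel. By the Lusin--Novikov theorem (see \cite{Kec95}), $X$ is a disjoint union of Borel sets $X_1,\ldots,X_N$ on which $T$ is injective. Let $I_n(x)$ be the dyadic interval of length $2^{-n}$ that contains $x$. By the martingale convergence theorem,
\[ \mu_x(X_i)=\lim_{n\to\infty}\frac{\mu(X_i\cap T^{-1}I_n(x))}{\mu(I_n(x))}\quad\text{for $\mu$-almost every } x. \]
So the functions $q_i$ and the sorted labelling have jointly Borel versions, and $\bar q(\mu)$ is a Borel function of $\mu$.

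Let $\mu\in\E$ have entropy less than $\log N$. Then $\bar q_1(\mu)>1/N$, as in the proof of Theorem~\ref{t:size}. Let $j(\mu)$ be the least $j\ge1$ with $2^{1-j}\le\bar q_1(\mu)-1/N$. Fix a Borel injection $u:\E\to(1,2)$ and put $t(\mu)=1/N+2^{-j(\mu)}u(\mu)$. Then $t$ is injective and $1/N<t(\mu)<\bar q_1(\mu)$. Hence the vector
\[ p(\mu)=\Big(t(\mu),\frac{1-t(\mu)}{N-1},\ldots,\frac{1-t(\mu)}{N-1}\Big) \]
is non-increasing, majorised by $\bar q(\mu)$ and different from it. Theorem~\ref{t:main} gives a generator $P_\mu$ with distribution $p(\mu)$.

We claim that $P_\mu(x)$ can be taken jointly Borel. Starting from the sorted labelling, the construction in Sections~\ref{s:labels} and~\ref{s:gen} consists of countably many steps of three kinds.
\begin{itemize}
\item[(a)] We apply an explicit formula or recursion to functions constructed earlier.
\item[(b)] We choose an integer, a number $\theta$ (which may be rational), a function $f$ on a finite set or a list of code words. The conditions on the choice involve only earlier choices and integrals of functions constructed earlier. Here we take the first suitable object in a fixed enumeration.
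\item[(c)] We choose a point of $[0,1]$ at which an integral that depends continuously on this point takes a given value. This happens in Lemma~\ref{l:exist}, in Proposition~\ref{p:all}, and in Lemma~\ref{l:markers}, where we let $E_0$ be an initial segment of $C$. Here we take the least such point.
\end{itemize}
Each of these steps preserves joint measurability, which proves the claim. If there is a measure $\mu\in\E$ of entropy $\log N$, then we let $P_\mu$ be a uniform independent generator and put $t(\mu)=1/N$. The map $t$ remains injective.

Let $e(x)$ be the weak limit of $\frac1n\sum_{i<n}\delta_{T^ix}$ if this exists and lies in $\E$, and a fixed element of $\E$ otherwise. Then $e$ is Borel, and $e(x)=\mu$ for $\mu$-almost every $x$. Put $P(x)=P_{e(x)}(x)$, so that $P=P_\mu$ almost everywhere for each $\mu\in\E$. Let $Z_n(x)$ be the set of points whose $P$-itinerary agrees with that of $x$ in the first $n$ places. Let $X'$ be the set of $x$ such that, with $\nu=e(x)$, the symbol $1$ has frequency $t(\nu)$ in the itinerary of $x$ and
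\[ x=\lim_{n\to\infty}\frac1{\nu(Z_n(x))}\int_{Z_n(x)}y\,d\nu(y). \]
This set is Borel, and it is full by the ergodic theorem and the martingale convergence theorem. Two points of $X'$ with the same itinerary have the same $\nu$, because $t$ is injective, and they have the same sets $Z_n$. So they are equal.
\end{proof}

The topological embedding problem for one-sided shifts is discussed in Section~20 of \cite{Boy08}. For full shifts its measurable version has the following answer.

\begin{cor}
Let $X$ be a one-sided subshift on a finite alphabet with topological entropy less than $\log N$, in which every point has at most $N$ preimages. Then there is a shift-commuting Borel map from $X$ to $\{1,\ldots,N\}^{\mathbb N}$ that is injective outside a set which is null for every non-atomic invariant probability measure.
\end{cor}

\begin{proof}
The first coordinate is a finite generator for every invariant measure. So condition (ii) of Theorem~\ref{t:borel} holds by Proposition~\ref{p:nec} and the variational principle. Almost all ergodic components of a non-atomic invariant measure are non-atomic, since there are only countably many periodic points.
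\end{proof}

\begin{remark}
Theorem~\ref{t:borel} also decides between $k$ and $k+1$ for the aperiodic, non-ergodic maps of \cite{Kow95}. If $2\le k(T)=k<\infty$, then after removing a null set every point has at most $k$ preimages. A generator with $k$ elements exists if and only if (ii) holds, with $N=k$, for some Borel set $\E$ that contains almost all ergodic components.
\end{remark}

\begin{remark}
The vector $p=\bar q$ has to be left out of Theorem~\ref{t:main}, because $\bar q$ does not determine the answer in that case. A one-sided Bernoulli shift with finite distribution $p$ has $\bar q=p$ and has a generator with this distribution. Its product with an irrational rotation has the same $\bar q$ and also satisfies (\ref{q:hF}). It has no generator with distribution $p$, since such a generator would be independent and the product is not mixing. We have also not treated maps for which (\ref{q:hF}) fails. All their generators have infinite entropy, and we do not know which distributions occur.
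\end{remark}

\begin{remark}
The full shift cannot be replaced by an arbitrary mixing shift of finite type. Let $Y\subseteq\{0,1\}^{\mathbb N}$ be the shift in which the word $11$ is forbidden, with a fully supported Markov measure that does not maximise entropy. Let $T$ be its product with an irrational rotation. Then $T$ has the same preimage trees as $Y$ and entropy less than the topological entropy of $Y$, but it does not embed in $Y$. Indeed, a point $(y,z)$ with $y_0=0$ has two preimages, so an embedding must send it to a sequence starting with $0$. A point with $y_0=1$ has the same image under $T$ as a point with $y_0=0$, so it must be sent to a sequence starting with $1$. Thus the only candidate is the projection $(y,z)\mapsto y$, which is not injective. It would be interesting to know which ergodic maps embed in a given one-sided shift of finite type.
\end{remark}

\begin{thebibliography}{Kow95}

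\bibitem[Boy08]{Boy08} M.~Boyle, Open problems in symbolic dynamics, in: \emph{Geometric and probabilistic structures in dynamics}, Contemp. Math. 469, Amer. Math. Soc., 2008, 69--118.

\bibitem[BH09]{BH09} H.~Bruin and J.~Hawkins, Rigidity of smooth one-sided Bernoulli endomorphisms, \emph{New York J. Math.} 15 (2009), 451--483.

\bibitem[Den74]{Den74} M.~Denker, Finite generators for ergodic, measure-preserving transformations, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 29 (1974), 45--55.

\bibitem[GK76]{GK76} C.~Grillenberger and U.~Krengel, On marginal distributions and isomorphisms of stationary processes, \emph{Math. Z.} 149 (1976), 131--154.

\bibitem[HLP52]{HLP52} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[Hoc13]{Hoc13} M.~Hochman, Isomorphism and embedding of Borel systems on full sets, \emph{Acta Appl. Math.} 126 (2013), 187--201.

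\bibitem[HR02]{HR02} C.~Hoffman and D.~Rudolph, Uniform endomorphisms which are isomorphic to a Bernoulli shift, \emph{Ann. of Math.} 156 (2002), 79--101.

\bibitem[Kec95]{Kec95} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Kow88]{Kow88} Z.~S.~Kowalski, Minimal generators for ergodic endomorphisms, \emph{Studia Math.} 91 (1988), 85--88.

\bibitem[Kow95]{Kow95} Z.~S.~Kowalski, Minimal generators for aperiodic endomorphisms, \emph{Comment. Math. Univ. Carolin.} 36 (1995), 721--725.

\bibitem[Kri70]{Kri70} W.~Krieger, On entropy and generators of measure-preserving transformations, \emph{Trans. Amer. Math. Soc.} 149 (1970), 453--464.

\bibitem[Kri72]{Kri72} W.~Krieger, On unique ergodicity, in: \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~II, 1972, 327--346.

\bibitem[Leu26]{Leu26} C.~Leuridan, Linear toral endomorphisms, exactness, Bernoulliness and generators, arXiv:2610.01642, 2026.

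\bibitem[Mih12]{Mih12} E.~Mihailescu, On some coding and mixing properties for a class of chaotic systems, \emph{Monatsh. Math.} 167 (2012), 241--255.

\bibitem[Par60]{Par60} W.~Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem[Par69]{Par69} W.~Parry, \emph{Entropy and generators in ergodic theory}, Benjamin, 1969.

\bibitem[Rok67]{Rok67} V.~A.~Rokhlin, Lectures on the entropy theory of measure-preserving transformations, \emph{Russian Math. Surveys} 22 (1967), no.~5, 1--52.

\bibitem[Rue96]{Rue96} D.~Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, \emph{J. Statist. Phys.} 85 (1996), 1--23.

\bibitem[Sew19]{Sew19} B.~Seward, Krieger's finite generator theorem for actions of countable groups I, \emph{Invent. Math.} 215 (2019), 265--310.

\bibitem[Wal73]{Wal73} P.~Walters, Some results on the classification of non-invertible measure preserving transformations, in: \emph{Recent advances in topological dynamics}, Lecture Notes in Math. 318, Springer, 1973, 266--276.

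\end{thebibliography}

\end{document}
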